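\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
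\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}

\begin{document}

\title[Optimal regularity for the sub-additivity of entropies]{The optimal regularity for the sub-additivity of measure theoretic entropies of commuting transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the regularity needed for the inequality $h_\mu(fg)\le h_\mu(f)+h_\mu(g)$. The inequality is proved for commuting Lipschitz maps of a compact subset of a Banach space, provided that the composition alone is $C^{1+\beta}$ and its derivative is quasi-compact. This strengthens theorems of Hu and of Luo and Zhao. The H\"older condition cannot be weakened: for every non-H\"older modulus of continuity $\omega$, we construct a $C^{1,\omega}$ diffeomorphism $f$ and a $C^\infty$ diffeomorphism $g$ of a torus which commute and satisfy $h_\mu(f)=h_\mu(g)=0<h_\mu(fg)$. In particular, Hu's theorem is false for $C^1$ diffeomorphisms.
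\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The measure theoretic entropy of a map is additive along its iterates. Its behaviour under the composition of two different commuting maps is more delicate, and depends on their smoothness. Some basic facts about entropy, such as Ruelle's inequality, need only a continuous derivative. Others, such as Pesin's formula, are proved under a H\"older condition on the derivative. This paper decides to which of the two groups the sub-additivity of entropies belongs.

Much of smooth ergodic theory is now available on Banach spaces. The multiplicative ergodic theorem (MET) in this setting goes back to Thieullen \cite{Th}, and Gonz\'alez-Tokman and Quas \cite{GTQ} proved a version for non-injective operators. Blumenthal and Young \cite{BY} characterized SRB measures by their entropy. The role of the H\"older condition has been studied mainly in finite dimensions. Pugh \cite{Pu} and Bonatti, Crovisier and Shinohara \cite{BCS} showed that Pesin's stable manifold theorem fails for $C^1$ diffeomorphisms, whereas Tong \cite{To} recently obtained the Ledrappier--Young formula for $C^1$ diffeomorphisms with a suitable dominated splitting.

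For commuting $C^2$ diffeomorphisms $f,g$ of a compact manifold and a common invariant measure $\mu$, Hu \cite{Hu} proved that
\begin{equation}\label{sub}
h_\mu(fg)\le h_\mu(f)+h_\mu(g),
\end{equation}
and gave an example showing that this fails for general measure preserving transformations. The entropy formulas of Brown, Rodriguez Hertz and Wang \cite{BRW} for $\Z^d$-actions yield \eqref{sub} for $C^{1+\beta}$ diffeomorphisms. In infinite dimensions, Li and Zhu \cite{LiZ} studied entropy formulas for commuting maps of a Hilbert space. The work closest to ours is that of Luo and Zhao \cite{LZ}. They proved \eqref{sub} for jointly ergodic measures of injective $C^2$ maps of a Banach space, assuming that both derivatives are injective and quasi-compact and satisfy an integrability condition on invariant sub-bundles.

We prove two results. First, \eqref{sub} holds when $f$ and $g$ are merely Lipschitz, provided that the single map $fg$ is $C^{1+\beta}$ with quasi-compact derivative. No injectivity, ergodicity or integrability is assumed. Second, \eqref{sub} fails for every modulus of continuity of the derivative that is not H\"older, already for diffeomorphisms of a torus. To our knowledge, it was not known whether \eqref{sub} holds for $C^1$ diffeomorphisms.

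Two difficulties have to be overcome. In the first result there is no joint Oseledets splitting, on which the proofs in \cite{Hu,LZ} rest. We apply the MET to $fg$ only, and follow a weighted distance between $fg$-orbits along a staircase in $\Z^2$. We keep Hu's idea of paying for an exponentially small ball with the box dimension, and the idea of Ma\~n\'e \cite{M1} of refining a partition according to return times. In the second result the maps must commute on the whole manifold, and not only on the support of the measure. We use the approximation by conjugation method of Anosov and Katok \cite{AK}. The conjugacies are first built near a horseshoe, and then made global by a drift that destroys all other recurrence, as in Wilson's plugs \cite{Wi}.

The results are stated in Section \ref{S2}. Section \ref{S3} derives a maximum principle from the MET, and Section \ref{S4} proves the sub-additivity. Sections \ref{S5} and \ref{S6} contain the local part of the counterexample, which is completed in Section \ref{S7}.

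\section{\textbf{Preliminaries and statements}}\label{S2}

Let $A$ be a compact subset of a separable Banach space $(\cB,|\cdot|)$, of finite or infinite dimension. For maps $f,g:A\to A$, let $\cM(f,g,A)$ be the set of Borel probability measures on $A$ that are invariant under both. Such a measure is \textbf{$(f,g)$-ergodic} if every set invariant under both maps has measure $0$ or $1$.

For a bounded operator $P$, let $|P|_\alpha$ be the infimum of those $r>0$ for which finitely many balls of radius $r$ cover the image of the unit ball. If $T$ is $C^1$ near $A$ and $T(A)\subset A$, put
$$l_\alpha(T)=\lim_{n\to\infty}\frac1n\log\sup_{x\in A}|DT^n_x|_\alpha,\qquad l_\alpha(x,T)=\lim_{n\to\infty}\frac1n\log|DT^n_x|_\alpha .$$
The second limit exists almost everywhere for each $T$-invariant measure. In finite dimensions both equal $-\infty$. We consider the following conditions on $f,g$ and $\mu\in\cM(f,g,A)$.
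\begin{enumerate}
\item[(A1)] The maps $f,g:A\to A$ are Lipschitz and $fg=gf$.
\item[(A2)] The map $fg$ is the restriction of a map $T$ which is $C^{1+\beta}$ on a neighborhood of $A$, for some $\beta\in(0,1]$.
\item[(A3)]
\begin{enumerate}
\item[(i)] The set $\supp\mu$ has finite upper box dimension;
\item[(ii)] $l_\alpha(x,T)\le0$ for $\mu$-almost every $x$.
\end{enumerate}
\end{enumerate}

\begin{maintheorem}\label{A}
Assume (A1) and (A2). If $l_\alpha(T)<0$, then
$$h_\mu(fg)\le h_\mu(f)+h_\mu(g)\qquad\text{for every }\mu\in\cM(f,g,A).$$
More generally, the inequality holds for every $\mu\in\cM(f,g,A)$ satisfying (A3).
\end{maintheorem}

\begin{remark}
For commuting $C^1$ maps one has $l_\alpha(fg)\le l_\alpha(f)+l_\alpha(g)$, and both terms are assumed negative in \cite{LZ}. So Theorem \ref{A} contains the sub-additivity theorem of \cite{LZ}. It also covers $C^{1+\beta}$ maps of closed manifolds, with critical points allowed: embed the manifold in a Euclidean space and compose with a smooth retraction.
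\end{remark}

\begin{definition}
A \textbf{modulus} is a continuous, increasing, concave function $\omega:[0,\infty)\to[0,\infty)$ vanishing only at $0$. It is \textbf{H\"older} if $\omega(s)=O(s^\beta)$ as $s\to0$ for some $\beta>0$. A map $F$ is $C^{1,\omega}$ if, locally,
$$\|F\|_{1,\omega}:=\|F\|_{C^1}+\sup_{x\ne y}\frac{|DF_x-DF_y|}{\omega(|x-y|)}<\infty .$$
\end{definition}

\begin{maintheorem}\label{B}
Let $\omega$ be a modulus that is not H\"older. On $\T^{29}$, and on every smooth manifold of dimension at least $30$, there are commuting compactly supported diffeomorphisms $f$ of class $C^{1,\omega}$ and $g$ of class $C^\infty$, and an $(f,g)$-ergodic measure $\mu$, such that
$$h_\mu(f)=h_\mu(g)=0<h_\mu(fg).$$
\end{maintheorem}

The two theorems together identify the threshold.

\begin{corollary}
Let $\omega$ be a modulus. The inequality \eqref{sub} holds for all commuting $C^{1,\omega}$ diffeomorphisms of closed manifolds and all common invariant measures if and only if $\omega$ is H\"older. Likewise, $C^{1+\beta}$ can be replaced by $C^{1,\omega}$ in Theorem \ref{A} if and only if $\omega$ is H\"older.
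\end{corollary}

For instance, the Dini condition does not suffice, as is shown by a modulus equal to $s^{1/\log\log(1/s)}$ near $0$. We have not tried to minimize the dimension in Theorem \ref{B}, and we do not know what happens for $C^1$ surface diffeomorphisms.

\begin{remark}
Take the example on $\R^{30}$ and multiply both maps by the same injective compact operator on $\ell^2$. The resulting maps of a Hilbert space satisfy all the hypotheses (H1)--(H4) of \cite{LZ}, except that $C^2$ becomes $C^{1,\omega}$. Their condition (H4) holds because the two maps differ by a bi-Lipschitz diffeomorphism.
\end{remark}

\begin{remark}
Neither half of (A3) can be dropped, even for linear maps. Regard $\T^{29}$ as a subset of $\R^{30}$ and embed it in a Hilbert space by $x\mapsto(w_{i+j}f^ig^jx)_{i,j\ge0}$. Then the maps of Theorem \ref{B} become restrictions of commuting weighted shifts. For $w_k=(1+k)^{-2}$ the norms of $T^n$ grow polynomially, so (ii) holds. For $w_k=e^{-\eps k}$ the embedding is H\"older, so (i) holds, and $l_\alpha(T)\le2\eps$.
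\end{remark}

\section{\textbf{MET and a maximum principle}}\label{S3}

In this section and the next we assume (A1)--(A3). Let
$$\hat A=\{\hat x=(x_k)_{k\le0}:\ x_k\in A,\ Tx_{k-1}=x_k\},$$
and let $f,g,T$ act on $\hat A$ coordinatewise. Then $T$ is a homeomorphism of $\hat A$, and $\mu$ has a unique $T$-invariant lift $\hat\mu$. By uniqueness, $\hat\mu$ is also invariant under $f$ and $g$.

A positive function $C$ is \textbf{tempered} if $\frac1n\log C\circ T^n\to0$ almost everywhere as $n\to\pm\infty$. This holds whenever $C\circ T/C$ or its reciprocal is bounded (see \cite{Wa} or \cite[Section 3]{LZ}). We use the following form of \cite[Theorem 2.10]{GTQ}. When there is no positive exponent, it holds with $E=\{0\}$ by the sub-additive ergodic theorem.

\begin{theorem}\label{MET}
Let $\hat\nu$ be a $T$-ergodic measure on $\hat A$ with $l_\alpha(x_0,T)\le0$ almost everywhere. For all but countably many $\lambda>0$ there are $\chi>0$ and a measurable splitting $\cB=E(\hat x)\oplus F(\hat x)$ into closed subspaces, with tempered projections, such that almost everywhere:
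\begin{enumerate}
\item[(a)] $\dim E(\hat x)<\infty$, and $DT_{x_0}$ maps $E(\hat x)$ isomorphically onto $E(T\hat x)$ and $F(\hat x)$ into $F(T\hat x)$;
\item[(b)] $\limsup_n\frac1n\log|DT^n_{x_0}v|$ is larger than $\lambda+\chi$ for $v\in E(\hat x)\setminus\{0\}$, and smaller than $\lambda-\chi$ for $v\in F(\hat x)$.
\end{enumerate}
\end{theorem}

\begin{definition}\label{Gam}
For $\lambda>0$ and $\ell\ge1$, let $\Gamma^\lambda_\ell$ be the set of $\hat x\in\hat A$ with the following property. For every integer $t\ge0$ and every $y\in A$, if
$$D:=\max_{0\le k\le t}e^{\lambda(t-k)}|T^ky-x_{k-t}|<\frac1\ell,$$
then $D\le\ell\big(|T^ty-x_0|+e^{2\lambda t}|y-x_{-t}|\big)$.
\end{definition}

\begin{lemma}\label{max}
For Lebesgue almost every $\lambda>0$, we have $\hat\mu(\Gamma^\lambda_\ell)\to1$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
The sets $\{(\hat x,\lambda):\hat x\in\Gamma^\lambda_\ell\}$ are closed and increase with $\ell$. By the ergodic decomposition and Fubini's theorem, it suffices to show that $\hat\nu(\bigcup_\ell\Gamma^\lambda_\ell)=1$ for $\hat\nu$ and $\lambda$ as in Theorem \ref{MET}.

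Put $\cA^n_{\hat x}=e^{-\lambda n}DT^n_{x_0}$ and
$$C_F(\hat x)=\sup_{n\ge0}e^{\chi n}\big|\cA^n_{\hat x}|_F\big|,\qquad C_E(\hat x)=\sup_{n\ge0}e^{\chi n}\big|(\cA^n_{\hat x}|_E)^{-1}\big|.$$
These are finite, by the uniform boundedness principle and the finite dimensional MET respectively. Since $DT$ is bounded on $A$, the ratios $C_F/C_F\circ T$ and $C_E\circ T/C_E$ are bounded. So both functions are tempered.

Fix a typical $\hat x$, and let $\pi^E_j,\pi^F_j$ be the projections at $T^j\hat x$. Let $G(k,j)=\cA^{k-j}\pi^F_j$ for $k\ge j$ and $G(k,j)=-\cA^{k-j}\pi^E_j$ for $k<j$, where negative powers are taken on $E$. Temperedness gives $C=C(\hat x)$ with
$$|G(k,j)|\le Ce^{\beta\lambda|j|}e^{-\chi|k-j|/2}\qquad(k,j\le0).$$
Given $t$ and $y$, put $u_k=e^{-\lambda k}(T^{k+t}y-x_k)$ for $-t\le k\le0$, so that $D=\max_k|u_k|$. By (A2), the errors $e_j=u_j-\cA^1u_{j-1}$ satisfy $|e_j|\le C_1e^{-\beta\lambda|j|}D^{1+\beta}$, where $C_1$ depends only on $T$ and $A$. Solving forwards on $F$ and backwards on $E$, we get
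$$u_k=G(k,-t)u_{-t}+\cA^k\pi^E_0u_0+\sum_{j=-t+1}^0G(k,j)e_j .$$
Hence $D\le C_2(e^{\lambda t}|u_{-t}|+|u_0|+D^{1+\beta})$, with $C_2$ independent of $t$ and $y$. Thus $\hat x\in\Gamma^\lambda_\ell$ as soon as $\ell^\beta\ge2C_2$.
\end{proof}

\section{\textbf{Sub-additivity of measure theoretic entropies}}\label{S4}

The set $\supp\mu$ is invariant under $f$ and $g$, so we may assume that it equals $A$. Let $L\ge e$ be a Lipschitz constant for $f$ and $g$. By (A3)(i) there are $K>0$ and finite Borel partitions $\cP_j$ of $A$ with
$$\operatorname{diam}\cP_j\le L^{-j},\qquad\log\#\cP_j\le Kj\qquad(j\ge1).$$
We regard partitions of $A$ as partitions of $\hat A$ through $\hat x\mapsto x_0$.

\subsection{Names along a staircase}
Fix $\lambda$ as in Lemma \ref{max} and $\eta\in(0,1/2)$. Choose $\ell$ so that $\Gamma=\Gamma^\lambda_\ell$ has measure larger than $1-\eta$. Choose an integer $J\ge1$ with $2\ell L^{-J}<1/\ell$, and put $\cP=\cP_{2J}$.

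Let $n\ge1$ and let $N$ be a multiple of $n$. Put $S_0=\id$, and let $S_{m+1}$ be $fS_m$ or $gS_m$ according as $\lfloor m/n\rfloor$ is even or odd. Thus $S_m=T^{t(m)}f^{i(m)}$ with $0\le i(m)\le n$, and $S_{2N}=T^N$.

Given $\hat x$, call $m\in\{0,\dots,2N\}$ \textbf{bad} if $0<m<2N$ and $S_m\hat x\notin\Gamma$, and \textbf{good} otherwise. Let $b=b(\hat x)$ be the number of bad times. For a good $m<2N$, let $m+\tau(m)$ be the next good time. Let $\cR$ be the finite partition of $\hat A$ that records
\begin{enumerate}
\item[(1)] the set of bad times;
\item[(2)] the element of $\cP_{2\tau(m)}$ containing $S_mx_0$, for each good $m$ with $\tau(m)>J$;
\item[(3)] the element of $\cP_j$ containing $x_0$, where $j=\lceil2\lambda N\rceil+n+J+b+1$.
\end{enumerate}
Each time is bad with probability less than $\eta$, and the numbers $\tau(m)$ in (2) add up to at most $2b$. Writing $H(\eta)=-\eta\log\eta-(1-\eta)\log(1-\eta)$, we obtain
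\begin{equation}\label{HR}
H_{\hat\mu}(\cR)\le N\big(2H(\eta)+10K\eta+2K\lambda\big)+K(n+J+2).
\end{equation}

\begin{lemma}\label{stair}
If $\hat x$ and $\hat y$ lie in the same element of $\xi_N:=\cR\vee\bigvee_{m=0}^{2N-1}S_m^{-1}\cP$, then $|T^kx_0-T^ky_0|<e^{-\lambda(N-k)}$ for $0\le k\le N$.
\end{lemma}

\begin{proof}
Write $x=x_0$, $y=y_0$, $\theta=e^{2\lambda N}L^n|x-y|$ and
$$D_m=\max_{0\le k\le t(m)}e^{\lambda(t(m)-k)}\big|T^kf^{i(m)}x-T^kf^{i(m)}y\big| .$$
An $f$-step raises $i$ by one and keeps $t$, so $D_{m+1}\le LD_m$. A $g$-step lowers $i$ and raises $t$ by one. In that case the terms of $D_{m+1}$ with $k\ge1$ are at most $LD_m$, because $T^kf^{i-1}=gT^{k-1}f^i$, and the term with $k=0$ is at most $\theta$. So in both cases
\begin{equation}\label{rec}
D_{m+1}\le\max\{LD_m,\theta\}.
\end{equation}

Let $m<2N$ be good and $\tau=\tau(m)$. Then $|S_mx-S_my|\le L^{-J-\tau}$, by the choice of $\cP$ if $\tau\le J$ and by (2) otherwise. Also $\theta\le L^{-J-b-1}\le L^{-J-\tau}$ by (3). If $m>0$ and $D_m<1/\ell$, we apply Definition \ref{Gam} at $S_m\hat x$ to the point $f^{i(m)}y$, and get
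$$D_m\le\ell\big(|S_mx-S_my|+\theta\big)\le2\ell L^{-J-\tau}.$$
For $m=0$ the same bound holds because $D_0\le\theta$. Now \eqref{rec} gives $D_{m+\tau}\le2\ell L^{-J}<1/\ell$. By induction over the good times, $D_{2N}<1/\ell\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Let $\cQ$ be a finite Borel partition of $A$. Its elements contain compact sets of total measure arbitrarily close to $1$, and these are a positive distance apart. By Lemma \ref{stair} and Fano's inequality, $H_{\hat\mu}(T^{-k}\cQ\mid\xi_N)\to0$ uniformly as $N-k\to\infty$. Therefore
$$H_\mu\Big(\bigvee_{k=0}^{N-1}T^{-k}\cQ\Big)\le H_{\hat\mu}(\cR)+\frac Nn\Big[H_\mu\Big(\bigvee_{k=0}^{n-1}f^{-k}\cP\Big)+H_\mu\Big(\bigvee_{k=0}^{n-1}g^{-k}\cP\Big)\Big]+o(N).$$
Divide by $N$, let $N\to\infty$, and then let $n\to\infty$. Since $\cP$ does not depend on $n$, \eqref{HR} gives
$$h_\mu(T,\cQ)\le h_\mu(f)+h_\mu(g)+2H(\eta)+10K\eta+2K\lambda .$$
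As $\eta$ and $\lambda$ can be arbitrarily small, this proves \eqref{sub} under (A3).

It remains to check that $l_\alpha(T)<0$ implies (A3). Part (ii) is clear. Part (i) is essentially due to Ma\~n\'e \cite{M2}, and we recall the argument. Choose $k$ with $|DT^k_x|_\alpha<1/8$ on $A$. By compactness there is $N_0$ such that, for every $x\in A$, the image of the unit ball under $DT^k_x$ is covered by $N_0$ balls of radius $1/8$. So for small $r$, the map $T^k$ sends each subset of $A$ of diameter at most $r$ into a union of $N_0$ sets of diameter at most $r/2$. Since $T^k$ maps $\supp\mu$ onto itself, this set has upper box dimension at most $\log_2N_0$. \qed

\section{\textbf{Model flows}}\label{S5}

From now on $\omega$ is a modulus that is not H\"older, and smooth means $C^\infty$. A \textbf{family} is indexed by $p\in[0,1]$ and is jointly smooth. Its norms include the derivatives in $p$, and its support is taken in the product with $[0,1]$. A statement holds \textbf{near} a set if it holds on a neighborhood of that set, again in the product with $[0,1]$ when $p$ is present.

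\subsection{Small perturbations}
Since $\omega$ is concave, $\|\cdot\|_{1,\omega}\le C\|\cdot\|_{C^2}$ on compact sets. Moreover, multiplication by a fixed smooth function and a fixed smooth change of variables are bounded for $\|\cdot\|_{1,\omega}$. Fix a smooth compactly supported $\vartheta:\R\to[0,1]$ equal to $1$ on $[-2,2]$.

\begin{lemma}\label{small}
Consider smooth vector fields, or families, supported in a fixed compact set.
\begin{enumerate}
\item[(1)] For any such $W$ and any smooth function $v$, $\|\vartheta(v/\eps)v^3W\|_{C^2}\to0$ as $\eps\to0$.
\item[(2)] If $a>0$, $\|W_L\|_{C^1}\le e^{-aL}$ and $\|W_L\|_{C^2}\le e^{2L}$ for all large integers $L$, then $\liminf_L\|W_L\|_{1,\omega}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $s\mapsto\vartheta(s/\eps)s^3$ has $C^2$ norm $O(\eps)$, which gives (1). For (2), put $s_L=e^{-(a+2)L}$ and $\beta=a/(a+2)$. Since $\omega(s)$ and $s/\omega(s)$ are non-decreasing,
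$$\sup_{s>0}\frac{\min\{e^{-aL},e^{2L}s\}}{\omega(s)}=\frac{s_L^\beta}{\omega(s_L)}.$$
If the right side stayed away from $0$, monotonicity would give $\omega(s)=O(s^\beta)$.
\end{proof}

Part (2) is the only place where the assumption on $\omega$ is used.

\subsection{A horseshoe}
Let $\varsigma:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1/4,\infty)$. For $a\in\{0,1\}^\Z$ put
$$\zeta(t)=\big(3^t\varsigma(t),\,3^{-t}\varsigma(-t)\big),\qquad Z(t,a)=\sum_{j\in\Z}a_j\zeta(t-j)\in\R^2 .$$
Then $|Z|<3$, the function $\zeta$ and each of its derivatives are $O(3^{-|t|})$, and $Z(t+1,a)=Z(t,\sigma a)$, where $\sigma$ is the shift. Moreover,
\begin{equation}\label{sep}
|Z(t,a)-Z(t,a')|\ge\tfrac12\,3^{-|t-j|}\qquad\text{if }a_j\ne a'_j .
\end{equation}
Indeed, we may take $j$ to be a differing index nearest to $t$, and by symmetry $j\ge t$. In the first coordinate, $j$ contributes $3^{t-j}$ and the larger indices contribute at most half as much. The smaller differing indices are at most $t-1/2$ and contribute nothing.

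Let $J=\operatorname{diag}(\log3,-\log3)$. The function $\dot\zeta-J\zeta$ is supported in $[-1/4,1/4]$. By \eqref{sep} there is a smooth compactly supported function $e(t,y)$ equal to $a_0$ near $(t,Z(t,a))$ for all $a$ and $|t|\le1/3$. Put $b(t,y)=e(t,y)(\dot\zeta-J\zeta)(t)$ for $|t|\le1/2$, and extend $b$ with period $1$ in $t$. Then every $Z(\cdot,a)$ solves
\begin{equation}\label{ode}
\dot y=Jy+b(t,y),
\end{equation}
and $\partial_yb=0$ near the compact set $\Delta=\{(t,Z(t,a))\}\subset\T\times\R^2$. Let $\Phi^s_t$ be the solution map of \eqref{ode} from time $t$ to time $t+s$. For $s$ in a bounded set, its derivative in $y$ equals $e^{sJ}$ near $\Delta$.

\subsection{The single and the double model}
Let $N=\T^2\times\R^{24}$, with coordinates $(t,u)\in\T^2$, $x=(x_1,x_2,x_3)\in(\R^2)^3$, $w\in\R^6$ and $w'\in\R^{12}$. For $\gamma\in\R$ define
\begin{align*}
Y_\gamma&=\partial_t+\gamma\partial_u+\big(Jx_1+b(t,x_1)\big)\partial_{x_1}+Jx_2\,\partial_{x_2}+Jx_3\,\partial_{x_3},\\
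\tY_\gamma&=Y_\gamma+b(t,x_2)\,\partial_{x_2}.
\end{align*}
These fields have the respective compact invariant sets
\begin{align*}
\Lambda&=\{(t,x_1)\in\Delta,\ (x_2,x_3,w,w')=0\},\\
\tL&=\{(t,x_1)\in\Delta,\ (t,x_2)\in\Delta,\ (x_3,w,w')=0\}.
\end{align*}
For $i=1,2$, let $\pr_i:\tL\to\Lambda$ keep $(t,u)$ and put $x_i$ in the place of $x_1$.

Let $\nu$ be the measure on $\Lambda$ obtained by choosing $(t,u)$ uniformly in $[0,1)\times\T$ and setting $x_1=Z(t,a)$, with independent fair digits $a_j$. The time-one maps $S_\gamma$ of $Y_\gamma$ on $\Lambda$ preserve $\nu$ and commute with each other. The map $S_0$ shifts the digits, and we denote it by $\sigma$ too.

We add two coordinates: $v$ will control the speed and $r$ will carry a drift. Let $B\subset\R^{24}$ be the closed ball of radius $20$. On $\cN=N\times\R_v\times\R_r$ put
$$X_\gamma=v^3Y_\gamma,\qquad K=\big((\Lambda\times[0,1])\cup(\T^2\times B\times\{0\})\big)\times\{0\},$$
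and define $\tX_\gamma$ and $\tK$ in the same way from $\tY_\gamma$ and $\tL$. The sets $K$ and $\tK$ are compact and invariant under the respective flows. We identify $\Lambda$ and $\tL$ with their copies at $(v,r)=(1,0)$. Fix a diffeomorphism $\Omega:\R^{24}\to\operatorname{int}B$ equal to the identity on the ball of radius $10$, and let it act on $N$ and $\cN$ through this factor.

The double model contains many copies of the single one.

\begin{lemma}\label{graph}
For an integer $n\ge1$, let $\iota_n:\cN\to\cN$ be the map that adds $\Phi_t^{-n}(x_1)$ to $x_2$ and then applies $\Omega$. It is an embedding that preserves $t,u,v,r$, and $\iota_n(K)\subset\tK$. Moreover, $\iota_n^*\tX_\gamma=X_\gamma$ near $\Lambda\times\R^2$, and on $\Lambda$ we have $\pr_1\iota_n=\id$ and $\pr_2\iota_n=\sigma^{-n}$.
\end{lemma}

\begin{proof}
If $x_1(t)$ solves \eqref{ode}, then so does $y(t)=x_1(t-n)=\Phi_t^{-n}(x_1(t))$. Near $\Lambda$ we have $b(t,y+x_2)=b(t,y)$, which gives the conjugacy. The rest follows from $\Phi_t^{-n}Z(t,a)=Z(t,\sigma^{-n}a)$.
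\end{proof}

\section{\textbf{Exchange of two horseshoes}}\label{S6}

This section constructs a path of small perturbations of the single model, each containing a copy of the double model. At one end of the path only the first horseshoe is visible, and at the other end only the second.

\begin{proposition}\label{local}
Let $\gamma$ be rational, $\cU$ a neighborhood of $K$, and $\eps>0$. There are a rational $\gamma'$ with $|\gamma'-\gamma|<\eps$, a family of vector fields $X^p$ on $\cN$, and a family of embeddings $\Theta^p:\cN\to\cN$ preserving $r$, such that:
\begin{enumerate}
\item[(a)] $X^p-X_\gamma$ has compact support in $\cU$, has no $\partial_r$ component, and satisfies $\|X^p-X_\gamma\|_{1,\omega}<\eps$;
\item[(b)] $\Theta^p(\tK)\subset\cU$, and $(\Theta^p)^*X^p=\tX_{\gamma'}$ near $\tK$;
\item[(c)] $d(\Theta^0z,\pr_1z)<\eps$ and $d(\Theta^1z,\pr_2z)<\eps$ for every $z\in\tL$ whose coordinates $(t,u)$ avoid a certain set of Lebesgue measure less than $\eps$.
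\end{enumerate}
\end{proposition}

The idea is to stop the flow twice in each long period. Between the stops one horseshoe is shown and the other is stored in small linear coordinates. At each stop they change places, and the parameter $p$ moves one stop relative to the other.

Fix a smooth cutoff function $\mathsf u$ with compact support in $\cU$, equal to $1$ on an open set $\cU_1\supset K$. The construction depends on small numbers $\eta,c_0,\kappa>0$ and a large integer $L$, chosen in this order. We omit $p$ from the notation.

\subsection{Stopping the flow}
Write $\gamma=q'/q$ with integers $q'$ and $q\ge1$, and put
$$\varphi=qu-q't\in\T,\qquad\partial_\varphi=q^{-1}\partial_u,\qquad\gamma'=\gamma+\frac1{qL}.$$
The field $\tY_\gamma$ preserves $\varphi$ and commutes with $\partial_\varphi$, and $\tY_{\gamma'}=\tY_\gamma+L^{-1}\partial_\varphi$.

Let $\delta=\eta^2/10$. Choose an even smooth $\chi_*:\T\to[0,1]$ equal to $0$ on $[-\delta,\delta]$ and to $1$ outside $[-2\delta,2\delta]$. Given $c_0$, choose an even smooth $c_*:\T\to[c_0,1+\eta]$ equal to $c_0$ on $[-3\delta,3\delta]$ and to $1$ outside $(-\eta,\eta)$, with $\int_\T\chi_*c_*^3=1$. This is possible because the loss near $0$ can be kept below $8\delta$, while a gain of $3\eta^2$ is available elsewhere. Put $\psi=(1-p)(1-2\eta)+2\eta p$ and
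$$\chi(\varphi)=\chi_*(\varphi)\chi_*(\varphi-\psi),\qquad c(\varphi)=c_*(\varphi)c_*(\varphi-\psi),\qquad\varrho=\chi c^3 .$$
The arcs $[-\delta,\delta]$ and $[\psi-\delta,\psi+\delta]$, on which $\varrho=0$, are called the \textbf{stops}.

The function $\tau(\varphi)=\int_0^\varphi(\varrho-1)$ is well defined on $\T$. By evenness it vanishes at $0$, at $\psi$, and outside the $\eta$-neighborhoods of these points. Let $\Upsilon$ move each point of $N$ along $\tY_\gamma$ for the time $L\tau(\varphi)$. This diffeomorphism preserves $\varphi$ and $\tL$, and
\begin{equation}\label{time}
\Upsilon_*\tY_{\gamma'}=\varrho\tY_\gamma+L^{-1}\partial_\varphi .
\end{equation}

\subsection{Hiding one horseshoe}
Let $[\varphi_-,\varphi_+]$ be one of the arcs $I_1=[0,\psi]$ and $I_2=[\psi,1]$. For $\varphi\in[\varphi_--\delta,\varphi_++\delta]$ put
$$\ell^-=L\int_{\varphi_-}^\varphi\varrho,\qquad\ell^+=L\int_\varphi^{\varphi_+}\varrho,\qquad\ell=\ell^-+\ell^+=L(\varphi_+-\varphi_-).$$
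For $y\in\R^2$ write $(y_1^\pm,y_2^\pm)=\Phi_t^{\pm\ell^\pm}(y)$, and define
\begin{align*}
U(y)&=\big(3^{-\ell^+}y_1^+,\ 3^{-\ell^-}y_2^-\big),\\
V(y)&=\big(3^{-\ell^+}(y_2^+-3^{-\ell}y_2^-),\ 3^{-\ell^-}(y_1^--3^{-\ell}y_1^+)\big).
\end{align*}
The pair $(U,V)$ determines $y$, and is bounded on $\Delta$ by an absolute constant. Near $\Delta$ we have $\partial_yU=\id$ and $\partial_yV=0$. Along an orbit of \eqref{time}, with $y=x_1$ or $y=x_2$, the numbers $y_i^\pm$ are constant and $\dot\ell^\pm=\mp\varrho$. Hence $\dot U=\varrho JU$ and $\dot V=\varrho JV$.

Using $I_1$ and $I_2$ respectively, set
\begin{align*}
P_1(x)&=\big(x_1,\ \eta U(x_2),\ x_3+\eta V(x_2)\big),\\
P_2(x)&=\big(x_2,\ \eta U(x_1),\ x_3+\eta V(x_1)\big).
\end{align*}
Acting on $x$ and fixing the other coordinates, these maps are injective and carry \eqref{time} to $\varrho Y_\gamma+L^{-1}\partial_\varphi$. Near $\tL$, the derivative $\partial_xP_i$ is a constant matrix $D_i$, which depends only on $\eta$ and has positive determinant.

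\subsection{The transition at a stop}
Fix a stop. Both $P_1$ and $P_2$ are defined over it, and they depend only on $(p,t,x)$ there. Let $P_{\rm in}$ be the one used before the stop and $P_{\rm out}$ the one used after it, and put $D=D_{\rm out}D_{\rm in}^{-1}$. Below, $C$ denotes constants independent of $L$.

\begin{lemma}\label{trans}
There are smooth maps $\Gamma^\pm:\R^6\to\R^6$, depending smoothly on $(p,t)\in[0,1]\times\T$, such that $\Gamma^+P_{\rm in}=P_{\rm out}$ and $\Gamma^-P_{\rm out}=P_{\rm in}$ near $\tL$. As functions of $(p,t,x)$ they satisfy
$$\|\Gamma^\pm-D^{\pm1}\|_{C^1}\le CL^2,\qquad\|\Gamma^\pm-D^{\pm1}\|_{C^2}\le C4^L .$$
\end{lemma}

\begin{proof}
By symmetry it suffices to construct $\Gamma^+$. We do so for real $t$ with $|t|\le1$; a partition of unity on $\T$ then gives the lemma.

For a pair of sequences $\ba=(a^1,a^2)$, let $x(\ba)=(Z(t,a^1),Z(t,a^2),0)$ and $P_i(\ba)=P_i(x(\ba))$. Over a stop one of $\ell^\pm$ is zero and the other is $\ell$. Hence the components of $U(y)$ and $V(y)$ are combinations, with coefficients $\pm1$ or $\pm3^{-2\ell}$, of the components of $y$ and $3^{-\ell}\Phi_t^{\pm\ell}(y)$. Note that $3^{-\ell}3^{-|t\pm\ell-j|}\le3^{-|t-j|}$, and that $\ell$ is affine in $p$ with $|\partial_p\ell|\le L$. Therefore:
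\begin{enumerate}
\item[(i)] $P_i(\ba)$ is linear in the digits, and the derivatives of order $m\le2$ in $(p,t)$ of the coefficient of $a^k_j$ are at most $CL^m3^{-|j|}$.
\end{enumerate}
We have $y=(U_1+V_2,U_2)$ if $\ell^-=0$, and $y=(U_1,U_2+V_1)$ if $\ell^+=0$. So \eqref{sep} gives:
\begin{enumerate}
\item[(ii)] $|P_i(\ba)-P_i(\ba')|\ge C^{-1}3^{-|j|}$ if $\ba$ and $\ba'$ differ in a digit of index $j$.
\end{enumerate}
For $y=Z(t,a)$, each component of the coefficient of $a_j$ in $U(y)-y$ or $V(y)$ contains a factor $\varsigma(\pm(s-j))-\varsigma(\pm(s'-j))$ with $|s-t|,|s'-t|\le L$. This factor vanishes for $|j|>L+2$. Thus $P_i(\ba)-D_ix(\ba)$ involves only the remaining digits, and
$$P_{\rm out}(\ba)-DP_{\rm in}(\ba)=\sum_{k=1,2}\ \sum_{|j|\le L+2}a^k_jR^k_j(p,t),$$
where the $R^k_j$ obey the bounds in (i).

By (i) and (ii), the points $(p,t,P_{\rm in}(\ba))$ with $a^k_j=0$ and those with $a^k_j=1$ are at distance at least $(CL3^{|j|})^{-1}$. Mollifying an indicator function, we get a smooth $e^k_j(p,t,x)\in[0,1]$ which equals $a^k_j$ near each of these points and whose derivatives of order $m\le2$ are at most $(CL3^{|j|})^m$. Put
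$$\Gamma^+(x)=Dx+\sum_{k=1,2}\ \sum_{|j|\le L+2}e^k_j(p,t,x)R^k_j(p,t).$$
The norm bounds follow from the product rule. Near $x(\ba)$, the maps $\Gamma^+P_{\rm in}$ and $P_{\rm out}$ are both affine in $x$ with linear part $D_{\rm out}$, and they agree at $x(\ba)$.
\end{proof}

We now pass from $P_{\rm in}$ to $P_{\rm out}$ by writing the new value in the spare coordinate $w$ and using it to erase the old one. This is Klee's extension trick \cite{Kl}, familiar also from reversible computation \cite{Be}. Divide the stop into eight equal arcs. On each, let $s(\varphi)$ increase smoothly from $0$ to $1$, be constant near the ends, and be independent of $L$. Perform the following isotopies of $(x,w)\in\R^{12}$, one after another:
\begin{alignat*}{2}
&(1)\ \ w\mapsto e^{-\kappa Ls}w,&\qquad&(2)\ \ w\mapsto w+se^{-\kappa L}\Gamma^+(x),\\
&(3)\ \ w\mapsto e^{\kappa Ls}w,&&(4)\ \ x\mapsto e^{-\kappa Ls}x,\\
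&(5)\ \ x\mapsto x-se^{-\kappa L}\Gamma^-(w),&&(6)\ \ x\mapsto e^{\kappa Ls}x.
\end{alignat*}
Move (7) is the rotation leading from the identity to $(x,w)\mapsto(w,-x)$. Move (8) is $(x,w)\mapsto(x-sDw,D(s)w)$, where $D(s)$ is a fixed path of invertible matrices from $\id$ to $D$.

Let $\Xi_\varphi$ be the resulting path of diffeomorphisms. For $(x,w)$ near $(P_{\rm in}(\ba),0)$, the moves (1)--(3), (4)--(6), (7) and (8) give in turn
\begin{align*}
(x,w)&\mapsto(x,\,w+\Gamma^+x)\mapsto(-D^{-1}w,\,w+\Gamma^+x)\\
&\mapsto(w+\Gamma^+x,\,D^{-1}w)\mapsto(\Gamma^+x,\,w).
\end{align*}
The point $(P_{\rm in}(\ba),0)$ keeps norm at most $|P_{\rm in}(\ba)|+|P_{\rm out}(\ba)|<10$ throughout.

Let $E=L^{-1}(\partial_\varphi\Xi_\varphi)\circ\Xi_\varphi^{-1}$ over the two stops, and $E=0$ elsewhere. This is a smooth family of vector fields on $N$, and
\begin{equation}\label{E}
E=\kappa E_1+L^{-1}E_2+E_3 .
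\end{equation}
Here $E_1$ comes from the moves (1), (3), (4), (6), and $E_2$ from (7) and (8); both are independent of $\kappa$ and $L$. The term $E_3$ comes from (2) and (5). By Lemma \ref{trans}, on a fixed compact set,
\begin{equation}\label{E3}
\|E_3\|_{C^1}\le CL^2e^{-\kappa L},\qquad\|E_3\|_{C^2}\le C4^L .
\end{equation}

Define a map $\Xi$ of the variable $\mathbf x=(x,w)$ by $\Xi=\Xi_\varphi\circ(P_{\rm in}\times\id)$ over the stops, and by $\Xi=P_i\times\id$ over the rest of $I_i$. Near $\tL$ the pieces fit together to a smooth embedding, which carries \eqref{time} to
\begin{equation}\label{target}
\varrho Y_\gamma+L^{-1}\partial_\varphi+E .
\end{equation}
Its derivative in $\mathbf x$ near $\tL$ is an invertible matrix $\mathbf D$ depending only on $(p,\varphi)$.

We make $\Xi$ global by the same trick, now using $w'$. Let $\Xi^+$ and $\Xi^-$ be globally defined smooth maps of $\R^{12}$, depending on $(p,t,u)$, which agree with $\Xi$ near $\tL$ and with $\Xi^{-1}$ near $\Xi(\tL)$. Let $\overline\Xi$ be the result of applying in turn
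$$w'\mapsto w'+\Xi^+(\mathbf x),\qquad\mathbf x\mapsto\mathbf x-\Xi^-(w'),\qquad(\mathbf x,w')\mapsto(w'+\mathbf D\mathbf x,-\mathbf D\mathbf x).$$
Then $\overline\Xi$ is a family of diffeomorphisms of $N$, and it equals $(\mathbf x,w')\mapsto(\Xi\mathbf x,w')$ near $\tL$.

\subsection{Proof of Proposition \ref{local}}
Define
$$\Theta(z,v,r)=\big(\Omega\,\overline\Xi\,\Upsilon(z),\ c(\varphi)v,\ r\big).$$
This is a diffeomorphism of $\cN$ onto $\T^2\times\operatorname{int}B\times\R^2$. It maps $\tK\cap\{v=0\}$ into $K$. Over the stops, the rest of $\tK$ is mapped into $\T^2\times B\times[0,c_0]\times\{0\}$. Elsewhere it is mapped within $O(\eta)$ of $\Lambda\times[0,1]\times\{0\}$. So $\Theta(\tK)\subset\cU_1$ if $\eta$ and $c_0$ are small.

If $p\in\{0,1\}$ and $\varphi\in[3\eta,1-3\eta]$, then $\tau=0$ and $c=1$, and $\Theta$ acts on $\tL$ by $P_{p+1}$. This gives (c) for small $\eta$.

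Near $\Theta(\tL\times[0,1]\times\{0\})$ we have $|v|<2c_0$ wherever $\chi\ne1$. Hence, by \eqref{target}, on a neighborhood of this set $\Theta_*\tX_{\gamma'}=X_\gamma+R$, where
$$R=-(1-\chi)\,\vartheta(v/c_0)\,v^3Y_\gamma+\frac{v^3}{c^3}\Big(\frac1L\partial_\varphi+\frac{\partial_\varphi c}{Lc}\,v\partial_v+E\Big).$$
We claim that $\|\mathsf uR\|_{1,\omega}<\eps/2$ for a suitable choice of the constants. Since $\chi$ does not depend on $c_0$, the first term is small for small $c_0$, by Lemma \ref{small}(1). Now $c$ is fixed, and we choose $\kappa$ so that the contribution of $\kappa E_1$ in \eqref{E} is small. The terms with a factor $L^{-1}$ tend to $0$ in $C^2$. By \eqref{E3} and Lemma \ref{small}(2), the contribution of $E_3$ is small for arbitrarily large values of $L$. We fix such an $L$, large enough that also $|\gamma'-\gamma|<\eps$.

It remains to adjust the field near $v=0$. Let $\mathsf u'$ be a cutoff function equal to $1$ near $\bigcup_p\Theta^p(\tK)$, with compact support in $\cU_1\cap\Theta(\cN)$. Put
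$$X^p=X_\gamma+\mathsf uR+\vartheta(v/\eps')\,\mathsf u'\cdot\big(\Theta_*\tX_{\gamma'}-X_\gamma-R\big).$$
Then (b) holds. The last bracket is $v^3$ times a smooth family without $\partial_r$ component, so Lemma \ref{small}(1) gives (a) for small $\eps'$. \qed

\section{\textbf{Proof of Theorem \ref{B}}}\label{S7}

Let $Q=\T^{27}$, and let $r$ be the second coordinate of $Q\times\R$. Denote by $\cX$ the set of smooth vector fields $X$ with compact support in $Q\times(-1,1)$ and $Xr\ge0$.

\subsection{From local to global conjugacies}
The next lemma combines a drift in the direction of $r$ with Moser's homotopy method \cite{Mo}.

\begin{lemma}\label{plug}
Let $X^p\in\cX$ be a family of vector fields and $e^p$ a family of diffeomorphisms preserving $r$, both compactly supported in $Q\times(-1,1)$, with $e^0=\id$. Suppose that $(e^p)^*X^p=X^0$ near a compact $X^0$-invariant set $C\subset Q\times\{0\}$. Then for every $\eps>0$ there are $X'\in\cX$ and a family of diffeomorphisms $h^p$, compactly supported in $Q\times(-1,1)$, such that
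$$X'=X^0\ \text{near }C,\qquad h^p=e^p\ \text{on }C,\qquad\|h^p_*X'-X^p\|_{C^2}<\eps .$$
\end{lemma}

\begin{proof}
Choose $r_0\in(0,1)$ such that both supports lie in $\{|r|<r_0\}$. Let $\rho\ge0$ be a smooth function that vanishes exactly on $C$ and equals $1$ for $|r|\ge r_0$. Let $\varsigma_1,\varsigma_2:\R\to[0,1]$ be smooth and supported in $(-1,1)$, with $\varsigma_1=1$ near $[-r_0,r_0]$ and $\varsigma_2=1$ near $\supp\varsigma_1$. For $\eps_1>0$ put
$$W^p=(e^p)^*X^p+\eps_1\rho^3\partial_r,$$
and let $\phi^s_p$ be its flow. This flow preserves $C$, and $W^pr>0$ outside $C$.

The fields $\partial_pW^p$ are supported in a compact set $\Sigma$ disjoint from $C$. By compactness there is $a>0$ such that $\pm(r\circ\phi_p^{\pm1}-r)\ge2a$ on $\Sigma$ for all $p$. Write $\partial_pW^p=D_++D_-$, with $D_\pm$ supported in $\Sigma\cap\{\pm r\ge-a\}$. Since $W^pr$ is bounded below by a positive constant on $\{|r|\ge a\}$, the set $\phi_p^s(\supp D_\pm)$ tends to $r=\pm\infty$ uniformly as $s\to\pm\infty$. So the integrals in
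$$\xi^p=\int_0^\infty(\phi_p^s)_*D_+\,ds-\int_{-\infty}^0(\phi_p^s)_*D_-\,ds$$
are locally taken over bounded intervals. They define a smooth family that vanishes on $C$. From $\frac d{ds}(\phi_p^s)_*D_\pm=-[W^p,(\phi_p^s)_*D_\pm]$ we get
\begin{equation}\label{hom}
[W^p,\xi^p]=\partial_pW^p .
\end{equation}

On each end $\{\pm r\ge r_0\}$ this says that $\xi^p=\xi'+\xi''\partial_r$, where $\xi'$ is a vector field on $Q$ and $\xi''$ is a function on $Q$. On the two ends replace $W^p$ by $\eps_1\varsigma_1(r)\partial_r$, and $\xi^p$ by $\varsigma_2(r)\xi'+\varsigma_1(r)\xi''\partial_r$. These fields commute, because $\varsigma_1\varsigma_2'=0$. So \eqref{hom} remains true, and both families now have compact support in $Q\times(-1,1)$.

The isotopy $k^p$ generated by $\xi^p$ fixes $C$ pointwise, and $k^p_*W^0=W^p$ by \eqref{hom}. Put $h^p=e^pk^p$. Then
$$h^p_*W^0-X^p=\eps_1e^p_*(\varsigma_1\rho^3\partial_r),$$
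which has $C^2$ norm less than $\eps$ if $\eps_1$ is small. With $\eps_1$ and $h^p$ fixed, take
$$X'=W^0-\eps_1\varsigma_1\,\vartheta(\rho/\eps_2)\,\rho^3\partial_r .$$
By Lemma \ref{small}(1), this field has the required properties for small $\eps_2$.
\end{proof}

\subsection{The inductive step}
\begin{definition}
A triple $(X,j,\gamma)$ is \textbf{admissible} if $X\in\cX$, $\gamma$ is rational, and $j$ is a smooth embedding of a neighborhood of $K$ into $Q\times(-1,1)$ which preserves $r$ and satisfies $j^*X=X_\gamma$.
\end{definition}

An admissible triple exists: embed a bounded neighborhood of $K$ in the obvious way, and cut off $X_\gamma$ away from $K$.

\begin{proposition}\label{step}
Let $(X,j,\gamma)$ be admissible and $\eps>0$. There are a rational $\gamma'$ with $|\gamma'-\gamma|<\eps$ and a family of diffeomorphisms $h^p$, compactly supported in $Q\times(-1,1)$, with the following property. For every integer $n\ge1$ there is an admissible triple $(X',j',\gamma')$ such that
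\begin{enumerate}
\item[(1)] $\|h^p_*X'-X\|_{1,\omega}<\eps$;
\item[(2)] $d(h^ij'z,\,j\sigma^{-in}z)<\eps$ for $i=0,1$ and all $z\in\Lambda$ outside a set of $\nu$-measure less than $\eps$.
\end{enumerate}
\end{proposition}

The essential point is that $h^p$ does not depend on $n$.

\begin{proof}
Apply Proposition \ref{local}, with $\cU$ the domain of $j$ and with a sufficiently small constant in place of $\eps$. Transport the perturbation by $j$. This gives a family in $\cX$, again written $X^p$, with $\|X^p-X\|_{1,\omega}<\eps$ and $(j\Theta^p)^*X^p=\tX_{\gamma'}$ near $\tK$.

The velocity field of the embeddings $j\Theta^p$ has no $\partial_r$ component. Cutting it off and integrating, we get diffeomorphisms $e^p$ preserving $r$, with $e^0=\id$ and $e^pj\Theta^0=j\Theta^p$ near $\tK$. Lemma \ref{plug}, with $C=j\Theta^0(\tK)$, now gives $h^p$ and $X''\in\cX$ such that
$$\|h^p_*X''-X\|_{1,\omega}<\eps,\qquad(j\Theta^0)^*X''=\tX_{\gamma'}\ \text{near }\tK,\qquad h^pj\Theta^0=j\Theta^p\ \text{on }\tK .$$

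Given $n$, put $j'=j\Theta^0\iota_n$ near $K$. Then (2) follows from Proposition \ref{local}(c) and Lemma \ref{graph}. By the same lemma, near $K$ we have $X_{\gamma'}-(j')^*X''=v^3W$, where $W$ is smooth, has no $\partial_r$ component, and vanishes near $\Lambda\times[0,1]\times\{0\}$. Cut off $W$ away from $K$ and put
$$X'=X''+j'_*\big(\vartheta(v/\eps')v^3W\big).$$
After the domain of $j'$ is shrunk, $(X',j',\gamma')$ is admissible. By Lemma \ref{small}(1), the inequality (1) holds for small $\eps'$.
\end{proof}

\subsection{A criterion for zero entropy}
The following is a variant of the standard fact that partially rigid transformations have zero entropy.

\begin{lemma}\label{zero}
Let $S$ be a homeomorphism of a compact metric space, preserving a probability measure $\mu$. If $n_k\to\infty$ and $\int\min_\pm d(S^{\pm n_k}y,y)\,d\mu(y)\to0$, then $h_\mu(S)=0$.
\end{lemma}

\begin{proof}
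Along a subsequence the integrand tends to $0$ almost everywhere, so we may assume that $\mu$ is ergodic. Suppose that $h=h_\mu(S,\cP)>0$ for some finite partition $\cP$ with null boundary. Let $\cP^n=\bigvee_{i=0}^{n-1}S^{-i}\cP$. Let $I_+$ and $I_-$ be the conditional information functions of $\cP^n$ given $\bigvee_{i\ge n}S^{-i}\cP$ and $\bigvee_{i<0}S^{-i}\cP$ respectively. By the chain rule and the ergodic theorem, $I_\pm/n\to h$ almost everywhere.

If $n_k\ge n$, the element $\cP^n(S^{\pm n_k}y)$ is determined by the $\sigma$-algebra that defines $I_\pm$. Hence
$$\mu\big\{y:\ I_\pm(y)>nh/2,\ \cP^n(y)=\cP^n(S^{\pm n_k}y)\big\}\le e^{-nh/2}.$$
As $k\to\infty$, one of the two equalities holds with probability tending to $1$. So $\mu\{\min_\pm I_\pm>nh/2\}\le2e^{-nh/2}$, which is false for large $n$.
\end{proof}

\subsection{Construction of the two maps}
Identify $\T^{29}$ with $Q\times(\R/4\Z)\times\T$, and scale its metric to have diameter $1$. Let $\theta$ be the last coordinate, and $R_\alpha$ the rotation of $\theta$ by $\alpha$. Vector fields in $\cX$ are regarded as fields on $\T^{29}$. Give $\Lambda\times\T$ the product $\mathbb P$ of $\nu$ and Lebesgue measure.

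We construct admissible triples $(X^{(k)},j_k,\gamma_k)$, smooth diffeomorphisms $\Psi_k$ of $\T^{29}$ preserving $\theta$, and rational numbers $\alpha_k$. These determine
$$W_k=(\Psi_k)_*X^{(k)},\qquad G_k=\Psi_kR_{\alpha_k}\Psi_k^{-1},\qquad\pi_k(z,\theta)=\Psi_k(j_kz,\theta),$$
and $\mu_k=(\pi_k)_*\mathbb P$. The map $G_k$ commutes with the flow of $W_k$. If $F_k$ is the time-one map of this flow, then
\begin{equation}\label{model}
F_k\pi_k(z,\theta)=\pi_k(S_{\gamma_k}z,\theta),\qquad G_k\pi_k(z,\theta)=\pi_k(z,\theta+\alpha_k).
\end{equation}
In particular, $\mu_k$ is invariant under both maps.

Start with any admissible triple, $\Psi_0=\id$ and $\alpha_0=0$. Given stage $k$ and a number $\eps_k>0$, we make three choices.

First, choose a multiple $m$ of the denominator of $\alpha_k$, so large that $\pi_k$ changes by less than $\eps_k$ when $\theta$ changes by $1/(2m)$. Let $O_0=\{\theta:m\theta\in[0,1/2)\bmod1\}$ and $O_1=\T\setminus O_0$. Choose a smooth function $p:\T\to[0,1]$ of period $1/m$ which equals the indicator of $O_1$ outside a set of measure $\eps_k$.

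Second, apply Proposition \ref{step} to obtain $\gamma_{k+1}$ and $h^p$, and put
$$\Psi_{k+1}(y,\theta)=\Psi_k(h^{p(\theta)}y,\theta).$$
Take $\eps<\eps_k$ so small that, for every $n$, the new triple satisfies $\|W_{k+1}-W_k\|_{1,\omega}<\eps_k$ and
\begin{equation}\label{close}
d\big(\pi_{k+1}(z,\theta),\,\pi_k(\sigma^{-in}z,\theta)\big)<\eps_k\qquad(\theta\in O_i,\ i=0,1)
\end{equation}
outside a set of $\mathbb P$-measure $2\eps_k$.

Third, choose $n=n_k>k$ divisible by the denominators of $\alpha_k$ and $\gamma_{k+1}$, take the corresponding triple, and put
$$\alpha_{k+1}=\alpha_k+\frac1{2mn}.$$
Since $p(\theta+\alpha_k)=p(\theta)$, we have $G_k=\Psi_{k+1}R_{\alpha_k}\Psi_{k+1}^{-1}$. As $\Psi_{k+1}$ does not depend on $n$, we can take $n$ so large that $G_{k+1}^{\pm1}$ is $\eps_k$-close to $G_k^{\pm1}$ in $C^{k+1}$.

Put $f_{k+1}=F_{k+1}G_{k+1}$. By \eqref{model},
$$f_{k+1}^{\pm n}\pi_{k+1}(z,\theta)=\pi_{k+1}\Big(\sigma^{\pm n}z,\ \theta\pm\frac1{2m}\Big).$$
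Use the sign $+$ for $\theta\in O_0$ and the sign $-$ for $\theta\in O_1$. Rotation by $1/(2m)$ exchanges $O_0$ and $O_1$, so the shift of $z$ cancels the change of $i$ in \eqref{close}. Therefore this point is within $3\eps_k$ of $\pi_{k+1}(z,\theta)$, outside a set of measure $4\eps_k$. We conclude that
\begin{equation}\label{rigid}
\int\min_\pm d(f_{k+1}^{\pm n_k}y,y)\,d\mu_{k+1}(y)\le7\eps_k,\qquad G_{k+1}^{2mn_k}=\id .
\end{equation}

Define $s_0=0$, $s_{k+1}=s_k+n_k\mathbf 1_{O_1}$ and $\bar\pi_k(z,\theta)=\pi_k(\sigma^{s_k(\theta)}z,\theta)$. Then $(\bar\pi_k)_*\mathbb P=\mu_k$, and \eqref{model} and \eqref{close} give
\begin{equation}\label{factor}
F_k\bar\pi_k=\bar\pi_k\circ(S_{\gamma_k}\times\id),\qquad\int d(\bar\pi_{k+1},\bar\pi_k)\,d\mathbb P\le3\eps_k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
Choose the $\eps_k$ summable. Then $W_k\to W$ in $C^{1,\omega}$, the maps $G_k$ converge in $C^\infty$ to a diffeomorphism $G$, $\gamma_k\to\gamma$, and $\bar\pi_k\to\pi$ in $L^1$. Hence $\mu_k\to\mu:=\pi_*\mathbb P$. The time-one map $F$ of $W$ is a $C^{1,\omega}$ diffeomorphism, by the variational equation and Gronwall's inequality. The map $G$ commutes with the flow of $W$, and $\mu$ is invariant under $F$ and $G$. Put
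$$f=FG,\qquad g=G^{-1},\qquad\text{so that }fg=F .$$

Each $\eps_k$ is chosen after all earlier stages are complete. By continuity we can therefore arrange that, for every $k$, the integral in \eqref{rigid} stays below $8\eps_k$ when $f_{k+1},\mu_{k+1}$ are replaced by $f,\mu$, and that $G^{2mn_k}$ is uniformly $\eps_k$-close to the identity. Lemma \ref{zero} gives $h_\mu(f)=h_\mu(g)=0$.

Passing to the limit in measure in \eqref{factor}, we get $F\pi=\pi\circ(S_\gamma\times\id)$. Let $\cQ$ be the partition of $\Lambda\times\T$ according to the digit $a_0$, where $x_1=Z(t,a)$ and $t\in[0,1)$. Its iterates under $S_\gamma\times\id$ are independent, so it has entropy $\log2$. Since $\bar\pi_0$ is injective, there is a Lipschitz function $\phi$ on $\T^{29}$ with $\int|\phi\circ\bar\pi_0-a_0|\,d\mathbb P<1/20$. If $\sum\eps_k$ is small, the same holds with $\pi$ in place of $\bar\pi_0$. Then the partition into $\{\phi\circ\pi>1/2\}$ and its complement differs from $\cQ$ on a set of measure less than $1/10$. Hence
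$$h_\mu(fg)\ge\log2-H(1/10)>0 .$$
The entropy of each of $f$, $g$ and $fg$ is the integral of its entropies over the $(f,g)$-ergodic components of $\mu$. So some component has all the required properties. This proves the theorem on $\T^{29}$.

Every manifold of dimension $29+l$, with $l\ge1$, contains a copy of $\T^{29}\times\mathbb D^l$, where $\mathbb D^l$ is the closed unit disc. Let $\varsigma$ be a smooth function supported in $\frac12\mathbb D^l$, with $\varsigma(0)=1$. Over $s\in\mathbb D^l$ replace $F$ by the time-$\varsigma(s)$ map of $W$. Keep $G$ over $\frac12\mathbb D^l$, and deform it to the identity over the rest of the disc. This is possible because $G$ is $C^1$-close to $G_0=\id$. The two maps so obtained commute, extend by the identity, and agree with $F$ and $G$ over $s=0$. This completes the proof.
\end{proof}

\end{document}
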